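\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A first order proof of unique continuation for Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{MSC Classification: 53C25, 58J32, 35B60. Keywords: Einstein metrics,
unique continuation, moving frames.}

\begin{abstract}
A short proof is given that an Einstein metric, of class $C^{2}$ up to the
boundary, is determined up to local isometry by its Cauchy data on any open piece
of the boundary. The same argument gives the corresponding theorem at conformal
infinity. The Bianchi identity is used as a first order equation for the
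curvature, and the single Carleman estimate required is proved by integration by
parts.
\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns uniqueness in the Cauchy problem for Riemannian Einstein
metrics. Let $M$ and $\wt M$ be connected $(n+1)$-manifolds with boundary, and let
$U$ be a non-empty open subset of $\partial M$, identified by a diffeomorphism
with an open subset of $\partial\wt M$. The boundary may lie either at finite
distance or at conformal infinity. In the first case the Cauchy data of a metric
are the induced metric $\gamma$ and the second fundamental form $A$ of the
boundary, taken with respect to the inward unit normal $N$.

\begin{theorem}\label{t1}
Let $g$ and $\wt g$ be metrics on $M$ and $\wt M$, of class $C^{2}$ up to the
boundary, such that
\begin{equation}\label{ein}
Ric_{g}=\lambda g,\qquad Ric_{\wt g}=\lambda\wt g
\end{equation}
for a constant $\lambda$. If $(\gamma,A)=(\wt\gamma,\wt A)$ on $U$, then the
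identity map of $U$ extends to an isometry $\Phi$ between neighborhoods of $U$ in
$(M,g)$ and $(\wt M,\wt g)$.

If $\wt M$ is compact, $\Phi$ continues as a local isometry along every path in the
interior of $M$, for as long as the image path does not reach $\partial\wt M$.
\end{theorem}

In other words, the data on $U$ determine the metric up to local isometry. This is
the main theorem of Anderson \cite{An}, where it is stated for $C^{2,\alpha}$
metrics; the published version, by Anderson and Herzlich \cite{AH}, assumes
$C^{3,\alpha}$. The statement in \cite{An} adds that the Cauchy data outside $U$
are determined, as is the topology of $M$ up to coverings. That addendum is
omitted from the statement in \cite{AH}, and it is false as written: one can dent
a flat ball away from $U$, or remove a smaller ball from it, without changing the
data on $U$.

\medskip

In the second case $M$ is compact, $n\geq2$, and $g$ is a complete metric on the
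interior. It is $C^{2}$ conformally compact, with smooth conformal infinity, if for
a smooth defining function $\rho$ the metric $\rho^{2}g$ is $C^{2}$ up to
$\partial M$ and induces a smooth metric there. The Cauchy data now consist of a
smooth metric $\gamma$ in the induced conformal class and the corresponding
Fefferman-Graham coefficient $g_{(n)}$; see \S4.

\begin{theorem}\label{t2}
Let $(M,g)$ and $(\wt M,\wt g)$ be $C^{2}$ conformally compact, with smooth
conformal infinities, and suppose \eqref{ein} holds with $\lambda=-n$. If
$(\gamma,g_{(n)})=(\wt\gamma,\wt g_{(n)})$ on $U$, then the identity map of $U$
extends to an isometry between neighborhoods of $U$, and the two complete
manifolds have isometric universal covers.
\end{theorem}

This is \cite[Thm.~1.2]{An}. Up to coverings, the data on $U$ thus determine the
whole metric, and with it the data it induces on all of conformal infinity.
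Coverings must be allowed, since the hyperbolic solid tori bounded by
$S^{1}(L)\times S^{n-1}$ have the same local data for every $L$. We do not treat
the variant of Theorem \ref{t2} for non-smooth $\gamma$ in \cite[\S4]{An}. Nor do
we treat the separate assertion on extension of isometries, \cite[Thm.~1.3]{An},
to which Delay \cite{De} has recently given a counterexample.

\medskip

The proofs in \cite{An}, \cite{AH} construct a foliation of prescribed mean
curvature with harmonic coordinates on the leaves, using the Nash-Moser theorem in
\cite{AH}. They then invoke the uniqueness theorems of Calder\'on and of Mazzeo
\cite{Ma}. Biquard \cite{Bi} found a shorter proof of Theorem \ref{t2}, which also
gives Theorem \ref{t1} for smooth metrics when $U=\partial M$. He couples
transport equations to a second order equation for the second fundamental forms of
the geodesic foliation, and uses a sharpened form of Mazzeo's Carleman estimate.

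The idea of coupling transport equations to an equation for the curvature appears
in work of Alexakis \cite{Al} and Kotschwar \cite{Ko}. The two papers closest to
this one carry it out in a parallel frame. Wong and Yu \cite{WY} prove unique
continuation from an interior point, starting from the equation
$\Delta Rm=Rm*Rm$. Jin and Wang \cite[\S5]{JW} prove that a smooth metric with
harmonic curvature is determined near a piece of the boundary by its $2$-jet
there; this covers the smooth case of Theorem \ref{t1}.

We follow the same general plan, with two simplifications. First, no second order
equation is formed. The structure equations and the Bianchi identity already close
up as a first order system, as in Friedrich's treatment of the Lorentzian
equations \cite{Fr}. Consequently the transport equations need not be
differentiated, and no Carleman estimate has to be imported: one elementary
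inequality gives both theorems directly in local form. Second, at a finite
boundary no special coordinates are constructed. We compare the metrics by rolling
$\wt M$ along the coordinate lines of an arbitrary chart of $M$, that is, by
Cartan's development. This avoids the loss of derivatives in geodesic coordinates,
and is the reason $C^{2}$ suffices.

The first order system and the estimate are given in \S2. Theorems \ref{t1} and
\ref{t2} are deduced in \S3 and \S4.

\section{Moving Frames and a Carleman Estimate}

Indices $a,b$ range over $0,\dots,n$ and $i,j$ over $1,\dots,n$. Coordinates are
written $(t,x)=(x^{0},x^{1},\dots,x^{n})$. By \cite{DK}, a $C^{2}$ Einstein metric
is real-analytic in the interior in harmonic coordinates, and these are $C^{2}$
functions of the given coordinates.

Let $O(M)$ be the orthonormal frame bundle of such a metric, trivialized locally
by the Gram-Schmidt process. It carries the $\R^{n+1}$-valued canonical form
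$\theta$ and the $\so(n+1)$-valued connection form $\omega$, both $C^{1}$ up to the
boundary. Let $R$ and $S_{a}$ be the frame components of $Rm$ and $\nabla_{a}Rm$.
Viewing curvature as an $\so(n+1)$-valued $2$-form, we regard these as functions
on $O(M)$ with values in
\[
V=\Lambda^{*}\R^{n+1}\otimes\so(n+1).
\]
The function $R$ is continuous up to the boundary and $C^{1}$ in the interior. With
a dot denoting the natural action of $\so(n+1)$ on $V$, the structure equations are
\begin{equation}\label{str}
\begin{aligned}
d\theta(X,Y)&=-\omega(X)\theta(Y)+\omega(Y)\theta(X),\\
d\omega(X,Y)&=-[\omega(X),\omega(Y)]+R(\theta(X),\theta(Y)),\\
dR(X)&=-\omega(X)\cdot R+\textstyle\sum_{a}\theta^{a}(X)S_{a}.
\end{aligned}
\end{equation}

Let $\{e_{a}\}$ be the standard basis of $\R^{n+1}$, and let
$c_{a}=e_{a}\wedge{}-\iota_{e_{a}}$ act on the first factor of $V$. The $c_{a}$ are
skew-symmetric and satisfy $c_{a}c_{b}+c_{b}c_{a}=-2\delta_{ab}$; hence
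$c_{a}c_{b}$ is skew-symmetric for $a\neq b$. The second Bianchi identity reads
$\sum e_{a}\wedge S_{a}=0$. Since $\nabla Ric=0$, its contraction reads
$\sum\iota_{e_{a}}S_{a}=0$. Therefore
\begin{equation}\label{bia}
\textstyle\sum_{a}c_{a}S_{a}=0.
\end{equation}

Now consider two Einstein metrics. Let $E=(E_{0},\dots,E_{n}):\Omega\to O(M)$ be a
frame field on a coordinate domain $\Omega$, and let $F:\Omega\to O(\wt M)$ be a
map taking interior points to interior points. Assume that $E$, $F$,
$\partial_{t}E$ and $\partial_{t}F$ are $C^{1}$. Pull back $\theta,\omega,R,S_{a}$
by $E$ and their counterparts for $\wt g$ by $F$, keeping the same names, and set
\[
\phi=\wt\theta-\theta,\qquad\psi=\wt\omega-\omega,\qquad u=\wt R-R,\qquad
D=\textstyle\sum_{a}c_{a}E_{a}.
\]
Here $E_{a}$ differentiates $V$-valued functions componentwise. For a $1$-form
$\mu$ on $\Omega$ we write $\mu_{a}=\mu(\partial_{a})$.

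\begin{lemma}\label{l1}
If $\phi_{0}=0$ and $\psi_{0}=0$, then in the interior of $\Omega$,
\begin{align}
\partial_{t}\phi_{i}&=-\omega_{0}\phi_{i}+\psi_{i}\theta_{0},\label{s1}\\
\partial_{t}\psi_{i}&=-[\omega_{0},\psi_{i}]+u(\theta_{0},\theta_{i})
   +\wt R(\theta_{0},\phi_{i}),\label{s2}\\
Du&=\textstyle\sum_{b}c_{b}\bigl(-\omega(E_{b})\cdot u-\psi(E_{b})\cdot\wt R
   +\sum_{a}\phi^{a}(E_{b})\wt S_{a}\bigr).\label{s3}
\end{align}
\end{lemma}

\begin{proof}
The mixed partials $\partial_{t}\partial_{i}F=\partial_{i}\partial_{t}F$ exist, so
any $C^{1}$ one-form $\mu$ on $O(\wt M)$ satisfies
\[
d\mu(\partial_{t}F,\partial_{i}F)
=\partial_{t}\bigl(\mu(\partial_{i}F)\bigr)-\partial_{i}\bigl(\mu(\partial_{t}F)\bigr),
\]
and similarly for $E$. Evaluating the first two equations of \eqref{str} on
$(\partial_{t},\partial_{i})$ for each metric and subtracting gives \eqref{s1} and
\eqref{s2}. Since $\wt\theta^{a}(E_{b})=\delta^{a}_{b}+\phi^{a}(E_{b})$, the third
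equation gives
\[
E_{b}u=-\omega(E_{b})\cdot u-\psi(E_{b})\cdot\wt R
+\textstyle\sum_{a}\phi^{a}(E_{b})\wt S_{a}+(\wt S_{b}-S_{b}).
\]
Apply $c_{b}$ and sum over $b$. The last term drops out by \eqref{bia}.
\end{proof}

No derivative of $\phi$, $\psi$ or $u$ occurs on the right in
\eqref{s1}--\eqref{s3}. We prove uniqueness for systems of this kind on the lens
\[
L_{\varepsilon}=\{(t,x):|x|<1,\ 0<s<\varepsilon\},\qquad s=\frac{t}{1-|x|^{2}},
\qquad\varepsilon\leq1.
\]
For the rest of this section, $E_{0},\dots,E_{n}$ are any $C^{1}$ vector fields on
$L_{\varepsilon}$ such that their coefficient matrix, its inverse and its first
derivatives are bounded by a constant $\Lambda$. As before, $D=\sum c_{a}E_{a}$.
The norm $\|\cdot\|$ is that of $L^{2}(L_{\varepsilon},dt\,dx)$, and $c$, $C$ are
positive constants depending only on $n$ and $\Lambda$.

\begin{lemma}\label{l2}
There is $\varepsilon_{0}=\varepsilon_{0}(n,\Lambda)>0$ such that, for
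$\varepsilon\leq\varepsilon_{0}$, $\tau\geq1$,
$u\in C_{c}^{\infty}(L_{\varepsilon},V)$ and
$v\in C_{c}^{\infty}(L_{\varepsilon},\R^{m})$,
\begin{equation}\label{car}
\sqrt{\tau}\,\|t^{-1}s^{-\tau}u\|\leq C\|s^{-\tau}Du\|,\qquad
\sqrt{\tau}\,\|t^{-1}s^{-\tau}v\|\leq\|s^{-\tau}\partial_{t}v\|.
\end{equation}
\end{lemma}

The proof uses the classical splitting of a Dirac operator into normal and
tangential parts, cf.~\cite[Ch.~8]{BW}, \cite{BMW}. Localization by level sets with
a common edge on the boundary is used in \cite{Ma} and \cite{Bi}.

\begin{proof}
With $w=s^{-\tau}v$, the second inequality is
\[
\|\partial_{t}w+\tau w/t\|^{2}\geq\tau\int t^{-1}\partial_{t}|w|^{2}=\tau\|w/t\|^{2}.
\]

For the first, call a function \emph{tame} if it is bounded by $C$ and its gradient
is bounded by $C\varepsilon/t$. Sums and products of tame functions are tame. Since
$t\leq s<\varepsilon$ and $ds=(s/t)(dt+2s\,x\cdot dx)$, the functions $s$, $x^{i}$
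and the coefficients of the $E_{a}$ are tame. Hence so are
\[
\xi_{a}=(t/s)E_{a}s=E_{a}t+2s\textstyle\sum_{i}x^{i}E_{a}x^{i}.
\]

Put $w=s^{-\tau}u$. If $J$ is a tame skew-symmetric matrix, then
\begin{equation}\label{null}
\Bigl|\int\langle\partial_{a}w,J\partial_{b}w\rangle\Bigr|
\leq C\varepsilon\|w/t\|\,\|\partial w\|.
\end{equation}
Indeed, twice the integrand is
$\langle\partial_{a}w,J\partial_{b}w\rangle-\langle\partial_{b}w,J\partial_{a}w\rangle$.
On integrating by parts the second derivatives of $w$ cancel, leaving
$\int\langle w,(\partial_{b}J)\partial_{a}w-(\partial_{a}J)\partial_{b}w\rangle$.

Let $\sigma=\sum\xi_{a}c_{a}$, so that
\[
f:=s^{-\tau}Du=Dw+\tau t^{-1}\sigma w.
\]
One has
$|Dw|^{2}=\sum_{a}|E_{a}w|^{2}-\sum_{a\neq b}\langle E_{a}w,c_{a}c_{b}E_{b}w\rangle$,
and \eqref{null} applies to the second sum. Thus
$\|\partial w\|^{2}\leq C\|Dw\|^{2}+C\|w/t\|\,\|\partial w\|$, which gives
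\begin{equation}\label{ell}
\|\partial w\|\leq C\bigl(\|f\|+\tau\|w/t\|\bigr).
\end{equation}
Next set $Z=\sum\xi_{a}E_{a}$ and $B=-\sum_{a\neq b}\xi_{a}c_{a}c_{b}E_{b}$. Then
$-\sigma D=Z+B$ and $-\sigma^{2}=|\xi|^{2}$, so
\[
-\sigma f=Zw+\bigl(Bw+\tau t^{-1}|\xi|^{2}w\bigr).
\]
Square this, keep only the cross term, and integrate:
\[
C\|f\|^{2}\geq2\int\langle Zw,Bw\rangle
-\tau\int\operatorname{div}\bigl(t^{-1}|\xi|^{2}Z\bigr)|w|^{2}.
\]
The first integral is again a sum of terms of the form \eqref{null}. For the
second, both $|\xi|^{2}$ and $Zt$ equal $\sum(E_{a}t)^{2}+O(\varepsilon)$, and
$\sum(E_{a}t)^{2}\geq c$. As $|\xi|^{2}Z$ is tame,
\[
-\operatorname{div}\bigl(t^{-1}|\xi|^{2}Z\bigr)
=t^{-2}|\xi|^{2}Zt-t^{-1}\operatorname{div}\bigl(|\xi|^{2}Z\bigr)
\geq(c-C\varepsilon)t^{-2}.
\]
Together with \eqref{ell}, this yields
\[
(c-C\varepsilon)\tau\|w/t\|^{2}\leq C\|f\|^{2}
+C\varepsilon\|w/t\|\bigl(\|f\|+\tau\|w/t\|\bigr).
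\]
For $\varepsilon$ small, it follows that $\tau\|w/t\|^{2}\leq C\|f\|^{2}$.
\end{proof}

\begin{proposition}\label{uc}
Let $\varepsilon\leq\varepsilon_{0}$, and let $u:L_{\varepsilon}\to V$ and
$v:L_{\varepsilon}\to\R^{m}$ be continuous, with $|u|+|v|=O(t^{k})$ for every $k$.
Suppose the distributions $Du$ and $\partial_{t}v$ are functions satisfying
\begin{equation}\label{ineq}
|Du|+|\partial_{t}v|\leq Kt^{-1}(|u|+|v|)
\end{equation}
for some constant $K$. Then $u=0$ and $v=0$ on $L_{\varepsilon}$.
\end{proposition}

\begin{proof}
By mollification (Friedrichs' lemma), \eqref{car} holds for compactly supported
$L^{2}$ functions with $Du,\partial_{t}v\in L^{2}$. Write $z=(u,v)$ and fix
$r\in(0,\varepsilon)$. Choose a cutoff $\chi(s)$ equal to $1$ for $s\leq r$ and to
$0$ near $s=\varepsilon$, and a cutoff $\eta$ equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$. Apply \eqref{car} to $\eta(t/\delta)\chi(s)z$, which has compact
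support in $L_{\varepsilon}$. Since $s\geq t$ and $z=O(t^{k})$ for all $k$, the
norms converge as $\delta\to0$, and the term containing $\eta'$ tends to zero.
Using \eqref{ineq}, we get
\[
\sqrt{\tau}\,\|t^{-1}s^{-\tau}\chi z\|\leq CK\|t^{-1}s^{-\tau}\chi z\|
+C_{\chi}r^{-\tau}\|z/t\|,
\]
with $C_{\chi}$ independent of $\tau$. For large $\tau$ this implies
\[
(\sqrt{\tau}-CK)\,\|z/t\|_{L^{2}(L_{r})}\leq C_{\chi}\|z/t\|.
\]
Letting $\tau\to\infty$ shows that $z=0$ on $L_{r}$, for every $r<\varepsilon$.
\end{proof}

\section{Proof of Theorem 1.1}

Fix $p\in U$, and choose any boundary coordinates $(t,x)$ centered at $p$ on a
small domain $\Omega=[0,\delta]\times\{|x|\leq1\}$, with $\{t=0\}\subset U$. The
Gram-Schmidt process gives a $C^{2}$ orthonormal frame $E$ on $\Omega$ with
$E_{0}=N$ at $t=0$. Define $F:\Omega\to O(\wt M)$ by
\begin{equation}\label{roll}
(\wt\theta,\wt\omega)(\partial_{t}F)=(\theta,\omega)(\partial_{t}E),\qquad
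F|_{t=0}=(\wt N,E_{1},\dots,E_{n}),
\end{equation}
and let $\Phi:\Omega\to\wt M$ be the base point of $F$.

The pair $(\wt\theta,\wt\omega)$ trivializes the tangent bundle of $O(\wt M)$, so
\eqref{roll} is an ordinary differential equation in $t$ with $C^{1}$ coefficients
and initial data. At $t=0$ the vector $\partial_{t}\Phi$ points strictly inward,
since its $\wt N$-component is $g(\partial_{t},N)>0$. Hence, after decreasing
$\delta$, the solution exists on $\Omega$, both $F$ and $\partial_{t}F$ are
$C^{1}$, and
\begin{equation}\label{dist}
\operatorname{dist}(\Phi(t,x),\partial\wt M)\geq ct.
\end{equation}
(From here on, constants may depend on both metrics.) The differential equation in
\eqref{roll} says exactly that $\phi_{0}=0$ and $\psi_{0}=0$, so Lemma \ref{l1}
applies.

\begin{lemma}\label{l3}
The differences $\phi$, $\psi$ and $u$ vanish at $t=0$.
\end{lemma}

\begin{proof}
On vectors tangent to $U$, the form $\theta^{0}$ vanishes, the $\theta^{i}$ are
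dual to the $E_{i}$, the $\omega^{i}_{j}$ are the connection forms of $\gamma$, and
$\omega^{i}_{0}=A(\cdot,E_{i})$. The same holds for $\wt g$, so
$\phi_{i}=0$ and $\psi_{i}=0$ at $t=0$. The second equation of \eqref{str},
restricted to $U$, now gives $u_{ijab}=0$. By the symmetries of curvature tensors,
only the components $u_{0i0j}$ remain. But the Ricci contraction of $u$ vanishes by
\eqref{ein}, so $u_{0i0j}=-\sum_{k=1}^{n}u_{kikj}=0$.
\end{proof}

We also need the bound
\begin{equation}\label{shi}
|\wt S_{a}|\leq C/t,
\end{equation}
which is trivial if $\wt g$ is $C^{3}$. In general it follows from \eqref{dist} and
the standard interior estimate: if a closed ball of radius $r\leq1$ is compact and
lies in the interior of an Einstein manifold, and $|Rm|\leq K$ on it, then
$|\nabla Rm|\leq C(n,K)/r$ at its center. (This is, for instance, Shi's local
estimate \cite[Thm.~13.1]{Ha}, applied to a Ricci flow by homotheties.)

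\begin{proof}[Proof of Theorem \ref{t1}]
Put $v(t,x)=\int_{0}^{t}|u(t',x)|\,dt'$. The coefficients in \eqref{s1} and
\eqref{s2} are bounded, so Lemma \ref{l3} and Gronwall's inequality give
$|\phi|+|\psi|\leq Cv$. Since $v$ is non-decreasing in $t$, integrating \eqref{s1}
once more gives $|\phi|\leq Ctv$. This factor of $t$ compensates for \eqref{shi} in
\eqref{s3}, and we obtain, for $t>0$,
\begin{equation}\label{fin}
|Du|+|\partial_{t}v|\leq C(|u|+|v|).
\end{equation}

Extend the $E_{a}$ across $t=0$ as $C^{1}$ vector fields, and extend $u$ and $v$ by
zero. Since $u$ and $v$ are continuous and vanish at $t=0$, integration by parts
produces no boundary term there, and \eqref{fin} holds for the distributional
derivatives of the extensions. Apply Proposition \ref{uc}, with $\varepsilon$ small
and with $t+\varepsilon/2$ in place of $t$. The decay hypothesis holds trivially,
and the translated lens contains $p$. Thus $v=0$ near $p$, and so $\phi=0$ near
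$p$.

This means that $d\Phi$ carries the orthonormal frame $E$ to the orthonormal frame
$F$. Hence $\Phi$ is an isometry between neighborhoods of $p$, equal to the
identity on the boundary. By the transformation law for Christoffel symbols, it has
one more derivative than the metrics. An isometry of this kind sends
$\exp(rN)$ to $\wt{\exp}(r\wt N)$, so the maps obtained for the various $p\in U$
fit together on a collar of $U$. This proves the first statement.

The second statement is the usual analytic continuation. Suppose $\Phi$ has been
continued along a smooth interior path $q(r)$ for $r<r_{0}$. The image path has
finite length, and so converges in $\wt M$. If the limit is an interior point, then
for $r$ near $r_{0}$ the points $q(r)$ and $\Phi(q(r))$ are centers of normal balls
of a fixed radius. The map $\wt{\exp}\circ d\Phi\circ\exp^{-1}$ between these balls
is analytic and agrees with $\Phi$ near the center. It is therefore an isometry,
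and it continues $\Phi$ past $r_{0}$.
\end{proof}

\begin{remark}
For $C^{3}$ metrics, the local argument uses the Einstein equation only in
\eqref{bia} and in the last line of Lemma \ref{l3}. It therefore applies to any two
$C^{3}$ metrics with divergence-free curvature for which $\gamma$, $A$ and
$Ric|_{TU}$ agree on $U$. This recovers the local rigidity result of \cite{JW}.
\end{remark}

\section{Proof of Theorem 1.2.}

We first recall the two results which underlie the definition of the Cauchy data,
and which are also the starting point in \cite{An} and \cite{Bi}. By the boundary
regularity theorem \cite[Thm.~A]{CDLS}, for each smooth representative $\gamma$ of
conformal infinity there is a collar of $\partial M$ on which
\[
g=t^{-2}\bar g,\qquad\bar g=dt^{2}+g_{t},\qquad g_{0}=\gamma.
\]
Here $g_{t}$ is a smooth function of $(t,x)$ if $n$ is odd or $n=2$, and of
$(t,t^{n}\log t,x)$ otherwise. In particular $\bar g$ is $C^{3}$ up to $t=0$, and
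$g_{t}$ has an asymptotic expansion in the functions $t^{m}(\log t)^{l}$ which may
be differentiated termwise. By definition, $g_{(n)}$ is the coefficient of $t^{n}$.

By the formal theory of Fefferman and Graham \cite{FG}, cf.~also \cite{Ki}, every
coefficient of this expansion is determined locally by $\gamma$ and $g_{(n)}$. (The
terms preceding $t^{n}$ depend only on $\gamma$. A leading term
$t^{m}(\log t)^{l}\kappa$, $m>n$, in the difference of two expansions must satisfy
$(m-n)\kappa=(\operatorname{tr}\kappa)\gamma$ and $(m-2)\operatorname{tr}\kappa=0$,
by the tangential and normal Einstein equations, and so vanishes.)

\begin{proof}[Proof of Theorem \ref{t2}]
Identify the two collars over $U$. Fix $p\in U$, and choose coordinates $x$
centered at $p$ with $\{|x|\leq1\}\subset U$. By the preceding discussion, for
$|x|\leq1$,
\begin{equation}\label{flat}
\wt g_{t}-g_{t}=O(t^{k})\ \text{ for every $k$, together with all derivatives.}
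\end{equation}

Let $\bar E_{0}=\partial_{t}$, and extend a smooth $\gamma$-orthonormal frame
$\{\bar E_{i}\}$ from $t=0$ by solving the linear equation
$\partial_{t}\bar E_{i}=-\frac12g_{t}^{-1}(\partial_{t}g_{t})\bar E_{i}$. The frame
$\bar E$ is $C^{2}$ up to $t=0$, and $E=t\bar E$ is $g$-orthonormal and
$g$-parallel along the $t$-lines. Let $F$ be the frame obtained in the same way
from $\wt g$, with the same initial values. Then
\[
\theta_{0}=\wt\theta_{0}=t^{-1}e_{0},\qquad\omega_{0}=\wt\omega_{0}=0,
\]
so Lemma \ref{l1} applies. Since the compactified metrics are $C^{3}$, the formulas
for a conformal change give
\[
\theta_{i},\ \omega_{i}=O(t^{-1}),\qquad\wt R,\ \wt S_{a}=O(1).
\]
By \eqref{flat} and Gronwall's inequality, the two frames and their first
derivatives differ by $O(t^{k})$. Hence $\phi$, $\psi$ and $u$ are $O(t^{k})$ for
every $k$.

Now take $v=(t\phi_{i},t\psi_{i})_{1\leq i\leq n}$ and
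$\bar D=\sum c_{a}\bar E_{a}=t^{-1}D$. Since
$|\phi(E_{b})|+|\psi(E_{b})|\leq C|v|$, the equations \eqref{s1}--\eqref{s3} give
\[
|\bar Du|+|\partial_{t}v|\leq Ct^{-1}(|u|+|v|).
\]
Proposition \ref{uc}, applied to the frame $\bar E$, shows that $v=0$ on some lens
$L_{\varepsilon}$. There $\wt\theta=\theta$, and so $\wt g=g$. As $p$ was
arbitrary, the metrics agree in a neighborhood of $U$.

Finally, the universal covers of the two interiors are complete, simply connected
and real-analytic, and they contain isometric open balls. An isometry between
connected open subsets of two such manifolds extends to a global isometry
\cite[Ch.~VI, Cor.~6.4]{KN}.
\end{proof}

\end{document}
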